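\documentclass[12pt]{amsart}

\usepackage[a4paper,inner=2cm,outer=2cm,top=2.2cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\hg}{{\hat{g}}}
\newcommand{\ba}{{\bar{a}}}
\newcommand{\bk}{{\bar{k}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
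\DeclareMathOperator{\Real}{Re}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROPOSITION}[THEOREM]{Proposition}

\begin{document}

\title[Hyperbolic van Diejen systems with five couplings]{Action-angle
duality, bound states and scattering for the hyperbolic van Diejen systems
with five coupling parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the real action-angle map of the classical hyperbolic van Diejen
system with any number of particles and all five couplings. It is an
anti-symplectomorphism between the completed phase space of the system and
that of the same system with dual couplings. We prove that it is a global
self-duality of the original phase space exactly when two linear inequalities
hold between the couplings. If the first fails, the flow on the original phase
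space is incomplete; if the second fails, there are bound states. In all cases
we determine the exact range of the actions and show that the scattering is
factorized, also in the presence of a bound cluster. Apart from the
non-vanishing of two couplings, no genericity is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{SECTION_Introduction}
Two integrable particle systems are in action-angle duality if the positions
of either one are the actions of the other. Ruijsenaars \cite{Ruij_1988} found
this relation among the rational and hyperbolic systems of type $A$ and
derived their scattering theory from it. He later treated systems with bound
states as well \cite{Ruij_1994}. The $BC_n$ counterpart of the hyperbolic
Ruijsenaars--Schneider model is the five-parameter system of van Diejen
\cite{vD_1994, vD_1995}.

For one particle without bound states this system was studied in
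\cite{Ruij_2008}. For any number of particles, Pusztai and G\"orbe \cite{PG}
found a Lax matrix on a two-parameter subfamily. Pusztai \cite{Pusztai} then
proved that this subfamily has global action-angle variables, is self-dual, and
has a factorized scattering map, and he asked for an extension to three
parameters. A Lax matrix for all five parameters is due to Chalykh
\cite{Chalykh}. The strongest result on duality known to us is that of Chalykh
and Ryan \cite{CR}. For generic complex couplings they realize the complexified
system on a $GL(2n,\bC)$ character variety of the four-punctured sphere. This
variety has two coordinate charts related by a duality map, and the second
chart gives holomorphic action-angle variables. These facts do not by
themselves decide whether the second chart covers the real phase space, whether
the actions are real there, or which values they take. We answer these
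questions in the present paper. The answers turn out to depend on the
couplings.

The phase space of the model is
\be
    P=\{(\lambda,\theta)\in\bR^n\times\bR^n\mid\lambda_1>\dots>\lambda_n>0\},
    \qquad
    \omega=\sum_{a=1}^n\dd\lambda_a\wedge\dd\theta_a,
\ee
with $\{\lambda_a,\theta_b\}=\delta_{a,b}$ and $\dot f=\{f,H\}$. Given real
couplings $g=(\mu,g_0,g_1,g_0',g_1')$, put
\be
    \sigma(s)=1+\frac{\sin^2\mu}{\sinh^2 s},
    \qquad
    w(s)=\frac{\sinh(s+\ri g_0)\cosh(s+\ri g_1)
        \sinh(s+\ri g_0')\cosh(s+\ri g_1')}{\sinh^2 s\,\cosh^2 s},
\ee
and
\be
    u_a=|w(\lambda_a)|\prod_{b\neq a}
        |\sigma(\lambda_a-\lambda_b)\,\sigma(\lambda_a+\lambda_b)|^{1/2}.
\label{u}
\ee
The van Diejen Hamiltonian is
\be
    H^g=\sum_{a=1}^n u_a\cosh\theta_a
    +\frac{c_0}{\sin^2\mu}\Big(\prod_{a=1}^n\sigma(\lambda_a)-1\Big)
    +\frac{c_1}{\sin^2\mu}
        \Big(\prod_{a=1}^n\sigma(\lambda_a+\tfrac{\ri\pi}{2})-1\Big),
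\label{H}
\ee
where $c_0=\sin g_0\sin g_0'\cos g_1\cos g_1'$ and
$c_1=\cos g_0\cos g_0'\sin g_1\sin g_1'$. The other customary form of the
potential is recalled after Proposition \ref{PROP_trace}.

The couplings can be normalized. Let
$\gamma=(\frac{\pi}{2}-g_1',\frac{\pi}{2}-g_1,g_0,g_0')$. Then $H^g$ depends
only on $\sin^2\mu$, on the unordered numbers $\sin^2\gamma_j$, and on
$c_0=\prod_j\sin\gamma_j$ and $c_1=\prod_j\cos\gamma_j$. It is therefore
invariant under the affine Weyl group of type $D_4$ acting on $\gamma$, and we
may assume $\gamma_1\geq\gamma_2\geq\gamma_3\geq|\gamma_4|$ and
$\gamma_1+\gamma_2\leq\pi$. In terms of the parameters defined by
\be
    g_0=\kappa_0+\kappa_1,\quad g_0'=\kappa_0-\kappa_1,\quad
    g_1=\kappa_2+\kappa_3,\quad g_1'=\kappa_2-\kappa_3,
\ee
this means $\kappa_j\geq0$ and $\sum_j\kappa_j\leq\pi/2$. Our only restrictions
are $\sin\mu\neq0$ and $\kappa_0\neq0$. Thus, \emph{throughout the paper,}
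\be
    0<\mu\leq\frac{\pi}{2},\qquad
    \kappa_0>0,\qquad \kappa_1,\kappa_2,\kappa_3\geq0,\qquad
    \nu:=\kappa_0+\kappa_1+\kappa_2+\kappa_3\leq\frac{\pi}{2}.
\label{admissible}
\ee
The family of \cite{PG, Pusztai} is $\kappa_0=\dots=\kappa_3=\nu/4$, and on it
our restrictions are the conditions $\sin\mu\neq0\neq\sin\nu$ of those papers.
The \emph{dual couplings} $\hg$ are obtained by exchanging $\kappa_1$ and
$\kappa_2$; this is the parameter duality known from the Koornwinder
polynomials \cite{Sahi}. We also set
\be
    \delta=\kappa_1-\kappa_0,\qquad\hat\delta=\kappa_2-\kappa_0.
\ee

The paper is organized as follows. Section \ref{SECTION_Preliminaries} contains
some linear algebra and the facts on moduli spaces that we quote. In Section
\ref{SECTION_Phase_space} we construct a connected symplectic manifold $\cM^g$
that contains $P$ as an open subset. The results are in Section
\ref{SECTION_Duality}. Theorem \ref{THM_duality} provides, for all couplings
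\eqref{admissible}, an action-angle map from $\cM^g$ onto $\cM^\hg$, together
with the exact range of the actions. Theorem \ref{THM_criterion} shows that the
main theorem of \cite{Pusztai}, global self-duality on $P$ itself, holds
\emph{if and only if}
\be
    \kappa_0\geq\max(\kappa_1,\kappa_2).
\ee
Theorem \ref{THM_scattering} gives the scattering, with or without bound
particles. Section \ref{SECTION_Discussion} lists some consequences and open
cases.

Our matrix equations are a real form of those of \cite{CR}, and the description
of the duality as a symmetry of the punctured sphere also comes from that
setting, but we use none of the theorems of \cite{CR}. The matrix \eqref{L} and
the deformation argument for its positivity extend those of \cite{PG}. The
proof of canonicity adapts Wolpert's reflection argument for the
Fenchel--Nielsen coordinates \cite{Wolpert}.

\section{Preliminaries}
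\label{SECTION_Preliminaries}

\subsection{Pairs of rotations}
For $1\leq a\leq n$ write $\ba=n+a$ and $\bar{\ba}=a$. Let $C$ be the
$2n\times2n$ matrix with $C_{k,l}=\delta_{\bk,l}$, let
$\langle u,u'\rangle=u^*Cu'$, and let $G=U(n,n)$ be the isometry group of this
form. We write $u^\dagger=u^*C$ for vectors and $S^\dagger=CS^*C$ for matrices.
The notation $S\succeq0$ means that $S=S^\dagger$ and
$\langle u,Su\rangle\geq0$ for all $u$. For $0<\alpha\leq\pi$ define the closed
set
\be
    \cC(\alpha)=\{R=\cos\alpha+\ri S\mid S\succeq0,\ S^2=\sin^2\alpha\}
    \subset G.
\ee
Its elements satisfy $R+R^{-1}=2\cos\alpha$ and have characteristic polynomial
$(y^2-2y\cos\alpha+1)^n$. If $\alpha<\pi$, it is a conjugacy class of $G$ and
the form $\langle u,Su\rangle$ is positive definite. If $\alpha=\pi$, its
elements with $\rank S=n$ form a conjugacy class. We need the angles
\be
    \alpha_1=\frac{\pi}{2}+g_0'+g_1',\qquad
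    \alpha_2=\frac{\pi}{2}+g_0'-g_1',\qquad
    \alpha_3=\frac{\pi}{2}+g_0-g_1.
\ee
They lie in $(0,\pi]$, and $\alpha_1+\alpha_2=\pi-2\delta$. Passing to $\hg$
exchanges $\alpha_1$ and $\alpha_3$ and fixes $\alpha_2$, $\mu$ and $\nu$.

On a plane of signature $(1,1)$, the traceless self-adjoint operators form a
three-dimensional Minkowski space $\mfm$, with
$S\cdot S'=\half\tr(SS')$ and $SS'+S'S=2\,S\cdot S'$. Its closed forward cone
is $\{S\succeq0\}$, and $U(1,1)$ acts on it as $SO_0(1,2)$.

\begin{LEMMA}
\label{LEMMA_pairs}
Let $R_j=\cos\alpha_j+\ri S_j\in\cC(\alpha_j)$ for $j=1,2$, and suppose that
$-1$ is not an eigenvalue of $X=-R_1R_2$. Then
$\langle u,(S_1+S_2)u\rangle$ is positive definite, and $\bC^{2n}$ is an
orthogonal sum of planes $V_1,\dots,V_n$ of signature $(1,1)$ invariant under
$R_1$ and $R_2$. On $V_a$ we have
\be
    X=\xi_a+\ri K_a,\qquad K_a\in\mfm,\qquad K_a^2=1-\xi_a^2,
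\ee
where $\xi_1\geq\dots\geq\xi_n\geq\cos2\delta$ and $\xi_n>-1$. Moreover:
\begin{enumerate}
\item[(a)] $\xi=(\xi_1,\dots,\xi_n)$ determines $(R_1,R_2)$ up to conjugation
by $G$.
\item[(b)] If $\xi_a>\cos2\delta$, only scalars commute with both $R_1$ and
$R_2$ on $V_a$.
\item[(c)] Let $\xi_a\leq1$. If $\delta=0$, then $K_a=0$. Otherwise
$K_a\neq0$ and $-\delta K_a\succeq0$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
Put $S=S_1+S_2$. Definiteness is clear unless $\alpha_1=\alpha_2=\pi$. In that
case a null vector lies in $\ker S_1\cap\ker S_2\subset\ker(X+1)=0$. The
operator
\[
    \tfrac12(X+X^{-1})=\tfrac12(S_1S_2+S_2S_1)-\cos\alpha_1\cos\alpha_2
\]
commutes with $S_1$ and $S_2$ and is Hermitian for the scalar product
$\langle u,Su'\rangle$. On each of its eigenspaces $S^2$ is a positive scalar,
and $S_1=tS+T$ with $t\in\bR$ and $TS=-ST$. Here $T$ is anti-Hermitian and
$T^2$ is scalar. If $T\neq0$, take the planes spanned by $u$ and $Tu$, where
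$u$ runs through an orthonormal basis of the positive eigenspace of $S$. The
case $T=0$ occurs only for the eigenvalue $\cos2\delta$. That eigenspace has
split signature because all the others do, so we can pair its positive and
negative eigenvectors of $S$.

On $V_a$ the vectors $S_1,S_2\in\mfm$ lie in the forward cone, have lengths
$\sin\alpha_1$ and $\sin\alpha_2$, and satisfy
$S_1\cdot S_2=\xi_a+\cos\alpha_1\cos\alpha_2$. This gives (a). The reverse
Cauchy--Schwarz inequality gives $\xi_a\geq\cos2\delta$, with equality if
$S_1$ and $S_2$ are linearly dependent. This gives (b). Finally,
$K_a=\frac{1}{2\ri}[S_1,S_2]-\cos\alpha_1S_2-\cos\alpha_2S_1$, so that
\[
    K_a\cdot S=-(1+\xi_a)(\cos\alpha_1+\cos\alpha_2)
    =-2(1+\xi_a)\sin\delta\,\cos g_1'.
\]
Since $\cos g_1'>0$, $S$ is timelike and $K_a\cdot K_a=1-\xi_a^2$, we get (c).
\end{proof}

We extend $K_a$ by zero to the other planes. If $\xi_a>1$ we write
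$\xi_a=\cosh2\lambda_a$ and $\Lambda_a=\lambda_a>0$. If $\xi_a\leq1$ we write
$\xi_a=\cos2\phi_a$ with $0\leq\phi_a<\pi/2$, and $\Lambda_a=\ri\phi_a$. In
both cases $\Lambda_\ba=-\Lambda_a$, and the eigenvalues of $X$ are
$x_k=e^{2\Lambda_k}$, $1\leq k\leq2n$. The spectral projection of a simple
eigenvalue $x_k$ is denoted by $\sfp_k$.

\subsection{Background material on moduli spaces}
We use the following standard facts about the moduli space of flat $G$-bundles
on a sphere with four holes. They go back to \cite{Goldman, GHJW, AMM}. An
account for arbitrary Lie groups with an invariant metric, here the trace form,
is given in \cite{Meinrenken}.

\begin{THEOREM}
\label{THM_moduli}
Let $\cO_1,\dots,\cO_4$ be conjugacy classes of $G$. Let $\cR$ be the set of
triples $(R_1,R_2,R_3)\in\cO_1\times\cO_2\times\cO_3$ with $R_1R_2R_3\in\cO_4$
that commute only with scalars. Then $\cR$ is a real-analytic manifold. The
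quotient of any invariant open subset on which $G$ acts properly is a
real-analytic manifold with a natural symplectic form. With a normalization
independent of the classes, this form has the following properties.
\begin{enumerate}
\item[(a)] Let $X=-R_1R_2$ and let $f$ be a real polynomial. The Hamiltonian
flow of $\half\tr f(\frac{X+X^{-1}}{2})$ fixes $R_3$ and sends $R_j$ to
$e^{tB}R_je^{-tB}$ for $j=1,2$, where
$B=f'(\frac{X+X^{-1}}{2})\frac{X-X^{-1}}{2}$.
\item[(b)] The following maps between such spaces reverse the sign of the form:
\be
    \Psi(R_1,R_2,R_3)=(R_3^\top,R_2^\top,R_1^\top),\qquad
    \cT(R_1,R_2,R_3)=((R_2^{-1}R_1R_2)^\top,R_2^\top,R_3^\top).
\label{Psi_T}
\ee
\end{enumerate}
\end{THEOREM}

Part (a) is Goldman's twist flow along the curve around the first two holes.
Part (b) is the naturality of the form: each map is induced by an
orientation-reversing homeomorphism of the surface, followed by the
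automorphism $R\mapsto(R^\top)^{-1}$ of $G$, which preserves the trace form.

\section{Construction of the completed phase space}
\label{SECTION_Phase_space}

\subsection{The constraint and a resolvent identity}
Introduce the constants
\be
\begin{gathered}
    \tau=e^{\ri\mu},\qquad
    \rho_0=\ri e^{-\ri\nu},\qquad
    \rho_1=\tau^{-2}\rho_0^{-1},\qquad
    \rho=\tau^{2n-2}\rho_0^{-1},\\
    p=2\cos\alpha_3,\qquad q=\tau(\rho_0+\rho_1)=-2\sin(\mu-\nu).
\end{gathered}
\ee
For a triple of matrices $R_j=\cos\alpha_j+\ri S_j\in\cC(\alpha_j)$ put
\be
    X=-R_1R_2,\qquad Y=-R_2R_3,\qquad U=XR_3.
\ee
Let $\cS^g$ be the closed set of those triples for which there is a vector
$v\in\bC^{2n}$ with
\begin{gather}
    \tau U+\tau^{-1}U^{-1}=q-2\sin(\mu)\,vv^\dagger,\qquad Uv=\rho v,
    \label{constraint}\\
    \det(y-U)=(y-\rho_0)^n(y-\rho_1)^{n-1}(y-\rho).
    \label{charpoly}
\end{gather}
The vector $v$ is unique up to a phase, and $v^\dagger U=\rho v^\dagger$. Since
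$R_3^{-1}=p-R_3$, the first equation is linear in $R_3$:
\be
    \tau XR_3+\tau^{-1}(p-R_3)X^{-1}=q-2\sin(\mu)\,vv^\dagger.
\label{Sylvester}
\ee
In an eigenbasis of $X$ it reads
\be
    (\tau x_k-\tau^{-1}x_l^{-1})(R_3)_{k,l}
    =-2\sin(\mu)\,v_k(v^\dagger)_l+(q-p\tau^{-1}x_k^{-1})\delta_{k,l}.
\label{entries}
\ee
If $v\neq0$, then \eqref{constraint} shows that $(U-\rho_0)(U-\rho_1)$ is a
non-zero multiple of $vv^\dagger$. Restricting $U$ to the image of $U-\rho_0$,
we see that \eqref{constraint} alone implies
\be
    \det(y-U)=(y-\rho_0)^{2n-d}(y-\rho_1)^{d-1}(y-\rho),
    \qquad d=\rank(U-\rho_0).
\label{charpoly_d}
\ee
We shall use the functions
\be
\begin{gathered}
    A(s)=2\sinh(s+\ri g_0)\cosh(s+\ri g_1)=\sinh(2s+\ri\nu)-\ri\cos\alpha_3,\\
    D(s)=\sinh(2s+\ri\mu),\qquad
    \Pi(s)=\prod_{a=1}^n(\cosh2s-\xi_a),\qquad
    E(s)=\frac{\Pi(s+\ri\mu)}{\Pi(s)}.
\end{gathered}
\ee
As $\Pi$ is even and $\ri\pi$-periodic, $(\Pi(s+\ri\mu)-\Pi(s))/D(s)$ is entire
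in $s$ and polynomial in $\xi$. As $\kappa_0>0$, the function $A$ has no real
zero.

\begin{LEMMA}
\label{LEMMA_resolvent}
For every triple in $\cS^g$ with $-1\notin\Spec X$ we have
\be
    -2\sin(\mu)\,v^\dagger(1-e^{2s}X^{-1})^{-1}v
    =\tau(\rho-\rho_1)+\ri A(s)\frac{E(s)-1}{D(s)}.
\label{resolvent}
\ee
If $\xi_a\neq1$ occurs only once in $\xi$, then for $k\in\{a,\ba\}$
\be
    v^\dagger\sfp_kv=z_k:=-\frac{A(\Lambda_k)}{\sinh2\Lambda_k}
    \prod_{b\neq a}\frac{\cosh(2\Lambda_k+2\ri\mu)-\xi_b}{\xi_a-\xi_b}.
\label{z}
\ee
If $\xi_a=1$ occurs only once, then
\be
    v^\dagger K_av=-4\sin g_0\cos g_1
    \prod_{b\neq a}\frac{\cos2\mu-\xi_b}{1-\xi_b}.
\label{parabolic}
\ee
Every $\xi_a>1$ occurs only once, and then $z_\ba=\overline{z_a}\neq0$.
\end{LEMMA}

\begin{proof}
Let $y=e^{2s}$ be generic, and define $\beta$ and $\beta'$ by
$\beta+y\beta'=-q/\tau$ and $\tau^2y\beta+\beta'=-p$. Then \eqref{Sylvester}
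becomes
\[
    \tau^{-1}(R_3+\beta')(X^{-1}-\tau^2y)
    =\tau(1-yX^{-1})(U+\beta)+2\sin(\mu)\,vv^\dagger.
\]
We take determinants. We have $\det(y-X^{\pm1})=(2y)^n\Pi(s)$ and
\[
    \beta'^2+p\beta'+1=1-\tau^2y\beta\beta'
    =\tau^2(\beta+\rho_0)(\beta+\rho_1).
\]
Using \eqref{charpoly}, the relation $v^\dagger U=\rho v^\dagger$, and the
determinant formula for a rank one perturbation, we obtain
\be
    -2\sin(\mu)\,v^\dagger(1-yX^{-1})^{-1}v
    =\tau(\beta+\rho)-\tau(\beta+\rho_1)E(s).
\label{resolvent_2}
\ee
From $\beta=(py-q/\tau)/(1-\tau^2y^2)$ we get
$\tau(\beta+\rho_1)=-\ri A(s)/D(s)$, which proves \eqref{resolvent}.

Formula \eqref{z} is the equality of the residues at $s=\Lambda_k$. It also
holds when $D(\Lambda_k)=0$, because the residue of the right-hand side is
continuous in $\xi$. Formula \eqref{parabolic} is the equality of the
coefficients of $s^{-2}$ at $s=0$. Finally, let $\xi_a>1$. The number
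$\cosh(2\lambda_a+2\ri\mu)$ is either non-real or less than $-1$, so it differs
from every $\xi_b$. Hence the order of the pole of the right-hand side at
$\lambda_a$ is the multiplicity of $\xi_a$. The left-hand side has at most a
simple pole there.
\end{proof}

For any $\xi$, the right-hand side of \eqref{resolvent} is a rational function
of $y=e^{2s}$ with denominator $\prod_a(y^2-2\xi_ay+1)$, and it vanishes at
$y=\infty$. So, when $X$ has simple spectrum, \eqref{resolvent} is
\emph{equivalent} to \eqref{z}.

\subsection{The Lax matrix}
We now attach a triple to each $(\lambda,\theta)\in P$. Let
$\xi_a=\cosh2\lambda_a$ and $X=\diag(x_1,\dots,x_{2n})$. Define
\be
\begin{gathered}
    h(s)=\frac{\cos\alpha_1+\cos\alpha_2\cosh2s}{\sinh2s}
    =-\sin g_0'\cos g_1'\coth s+\cos g_0'\sin g_1'\tanh s,\\
    r_a=\frac{2|\sinh(\lambda_a+\ri g_0')\cosh(\lambda_a+\ri g_1')|}
        {\sinh2\lambda_a},
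\end{gathered}
\ee
so that $r_a^2-h(\lambda_a)^2=\sin^2\alpha_2$. On the coordinate plane with
indices $a,\ba$ let
\be
    R_2=\begin{bmatrix}
        \cos\alpha_2+h(\lambda_a)&\ri r_a\\
        \ri r_a&\cos\alpha_2-h(\lambda_a)
    \end{bmatrix},
    \qquad R_1=-XR_2^{-1}.
\label{R2}
\ee
A $2\times2$ calculation shows that $R_j\in\cC(\alpha_j)$ for $j=1,2$. With
$z_a$ from \eqref{z}, put
\be
    F_a=e^{\theta_a/2}|z_a|^{1/2},\qquad
    F_\ba=e^{-\theta_a/2}\,\overline{z_a}\,|z_a|^{-1/2},\qquad
    v_k=e^{\Lambda_k}F_k.
\label{F}
\ee
Finally, let $R_3$ be the unique solution of \eqref{entries}. Explicitly,
$R_3=\cos\alpha_3+\ri LC$ with
\be
    L_{k,l}=\frac{\ri\sin(\mu)F_k\overline{F_l}}
        {\sinh(\ri\mu+\Lambda_k-\Lambda_l)}+\ell(\Lambda_k)C_{k,l},
    \qquad
    \ell(s)=\ri\,\frac{\sin(\mu-\nu)+\cos\alpha_3\cosh(2s+\ri\mu)}{D(s)}.
\label{L}
\ee
The Lax matrix is $Y=-R_2R_3$. When all $\kappa_j$ are equal, $L$ is the matrix
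of \cite{PG} and $Y=L^{-1}$.

\begin{PROPOSITION}
\label{PROP_chart}
This construction is a bijection from $P$ onto the set of $G$-orbits of those
triples in $\cS^g$ for which $\Spec X\subset(0,\infty)\setminus\{1\}$.
\end{PROPOSITION}

\begin{proof}
We first show that the triple lies in $\cS^g$. The adjoint of \eqref{Sylvester}
shows that $p-R_3^\dagger$ is also a solution, so $R_3^\dagger=p-R_3$. Thus
\be
    \tau U+\tau^{-1}U^\dagger=q-2\sin(\mu)\,vv^\dagger.
\label{UUdagger}
\ee
By construction \eqref{z} holds, hence so does \eqref{resolvent_2}. At
$y=\tau^{-2}x_k^{-1}$ we have $E=0$, and \eqref{resolvent_2} becomes
\[
    \sum_{l=1}^{2n}\frac{-2\sin(\mu)z_l}{\tau x_k-\tau^{-1}x_l^{-1}}
    +\frac{q-p\tau^{-1}x_k^{-1}}{\tau x_k-\tau^{-1}x_k^{-1}}=\frac{\rho}{x_k}.
\]
This says that $Uv=\rho v$. At $y=0$ it becomes
$q-2\sin(\mu)v^\dagger v=\tau\rho+(\tau\rho)^{-1}$. Hence \eqref{UUdagger}
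gives $U^\dagger v=\rho^{-1}v$, that is, $v^\dagger U=\rho v^\dagger$.
Therefore $U$ commutes with $vv^\dagger$, and so with $U^\dagger$. It follows
that $U^\dagger U=R_3(p-R_3)$ commutes with $X$. It is thus diagonal, and it
fixes $v$, whose components are all non-zero. Hence $R_3(p-R_3)=1$, which means
$S_3^2=\sin^2\alpha_3$.

If $\alpha_3<\pi$, the Hermitian matrix $L=S_3C$ is therefore invertible on all
of $P$, and its signature is constant. Fix $\theta$, and let $\lambda_n$ and all
$\lambda_a-\lambda_{a+1}$ tend to infinity. Then $L$ tends to the direct sum of
the positive definite blocks
\be
    \begin{bmatrix}
        e^{\theta_a}&\ri\cos\alpha_3\\-\ri\cos\alpha_3&e^{-\theta_a}
    \end{bmatrix}.
\label{L_limit}
\ee
So $S_3\succeq0$. For $\alpha_3=\pi$ this follows by continuity in the
couplings. Now $\det U=1$, so \eqref{charpoly_d} gives
$(\rho_1/\rho_0)^{d-n}=1$. This proves \eqref{charpoly} for a dense set of
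values of $\mu$, and by continuity for all of them.

Conversely, take a triple in $\cS^g$ with the stated spectrum. By Lemmas
\ref{LEMMA_resolvent} and \ref{LEMMA_pairs}, the pair $(R_1,R_2)$ is conjugate
to \eqref{R2} for a unique $\lambda$. The remaining freedom is one phase on
each plane, and we fix it by $v_a>0$. Then \eqref{z} forces \eqref{F} with a
unique $\theta$, and \eqref{entries} determines $R_3$.
\end{proof}

\begin{PROPOSITION}
\label{PROP_trace}
On $P$ we have $\half\tr Y=H^g$.
\end{PROPOSITION}

\begin{proof}
Since $r_a|z_a|=u_a$, formulae \eqref{R2} and \eqref{L} give
\be
    \half\tr Y=\sum_{a=1}^nu_a\cosh\theta_a-n\cos\alpha_2\cos\alpha_3
    -\frac{\ri}{2}\sum_{k=1}^{2n}h(\Lambda_k)L_{k,\bk}.
\label{trace}
\ee
The number $h(\Lambda_k)L_{k,\bk}$ is the residue at $\Lambda_k$ of the
$\ri\pi$-periodic function $h\,(\ell\,\Pi'/\Pi-AE/D^2)$. We apply the residue
theorem in a period strip. The limits at $\Real s\to\pm\infty$ do not depend on
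$\lambda$. At a zero $s_0$ of $D$ we have $E=1$, $E'=-2\Pi'/\Pi$ and
$D^2=4(s-s_0)^2+O((s-s_0)^4)$, and $\ell$ has residue $-A(s_0)/2$. The terms
containing $\Pi'/\Pi$ cancel, so the residue at $s_0$ does not depend on
$\lambda$ either. The remaining poles are $0$ and $\ri\pi/2$, where $\Pi'=0$.
The residues there are $-2\ri c_0E(0)/\sin^2\mu$ and
$-2\ri c_1E(\ri\pi/2)/\sin^2\mu$. As $E(0)=\prod_a\sigma(\lambda_a)$ and
$E(\ri\pi/2)=\prod_a\sigma(\lambda_a+\ri\pi/2)$, the difference
$\half\tr Y-H^g$ is constant. It vanishes in the limit \eqref{L_limit}, in
which $h(\lambda_a)\to\cos\alpha_2$.
\end{proof}

The same argument, applied to $w(s)\sinh(2s)E(s)/D(s)$, shows that the
potential in \eqref{H} differs by a constant from van Diejen's expression
\[
    -\sum_{a=1}^n\Real\Big(w(\lambda_a)\prod_{b\neq a}
    \frac{\sinh(\lambda_a-\lambda_b+\ri\mu)\sinh(\lambda_a+\lambda_b+\ri\mu)}
        {\sinh(\lambda_a-\lambda_b)\sinh(\lambda_a+\lambda_b)}\Big).
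\]

\subsection{The range of the spectrum}
The triples in Proposition \ref{PROP_chart} form a connected set. Let $\cN^g$
be the connected component of $\cS^g$ containing them, and define the
\emph{completed phase space}
\be
    \cM^g=\cN^g/G\supset P.
\ee
Put $\phi_{n+1}=\delta+\mu$. Let $\Sigma_\delta$ be the set of $\xi\in\bR^n$
with $\xi_1>\dots>\xi_n>-1$ such that, for $1\leq a\leq n$,
\be
    \phi_{a+1}-\phi_a\geq\mu\quad\text{if }\xi_a<1,
    \qquad\qquad
    \phi_{a+1}>\mu\quad\text{if }\xi_a=1.
\label{gaps}
\ee
If $\delta\leq0$, these conditions just say that $\xi_n>1$. Let
$\Sigma_\delta^\circ$ be the open subset on which all inequalities are strict.
It is connected, since one can increase first $\xi_1$, then $\xi_2$, and so on,
without leaving it.

For $0<\phi\leq\delta$ we have $\phi<g_0\leq\pi/2-g_1$, and therefore
\be
    \pm\frac{A(\pm\ri\phi)}{\sinh(\pm2\ri\phi)}
    =\frac{2\sin(g_0\pm\phi)\cos(g_1\pm\phi)}{\sin2\phi}>0.
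\label{A_sign}
\ee
For the same reason, if $\xi\in\Sigma_\delta$, then
\be
    \rho_0e^{-\ri\alpha_3}=e^{-2\ri g_0}\notin\Spec X,\qquad
    \rho_0e^{\ri\alpha_3}=-e^{-2\ri g_1}\notin\Spec X.
\label{not_eigenvalues}
\ee

\begin{LEMMA}
\label{LEMMA_signs}
Let $\xi\in\Sigma_\delta$. If $\xi_a=1$, the right-hand side of
\eqref{parabolic} is negative. If $\xi_a<1$, then $z_a\leq0\leq z_\ba$. Here
$z_a=0$ exactly when $a<n$ and $\phi_{a+1}=\phi_a+\mu$, and $z_\ba=0$ exactly
when $a>1$, $\xi_{a-1}<1$ and $\phi_{a-1}=\phi_a-\mu$.
\end{LEMMA}

\begin{proof}
If $\xi_a=1$, every factor of the product in \eqref{parabolic} is positive. Let
$\xi_a<1$, and write $\cos2(\phi_a\pm\mu)=\cos2\phi'$ with
$0\leq\phi'\leq\pi/2$. Then $|\phi'-\phi_a|\leq\mu$, with equality only if
$\phi'=\phi_a\pm\mu$. By \eqref{gaps}, no $\xi_b$ lies strictly between $\xi_a$
and $\cos2\phi'$. So the factors of the product in \eqref{z} are non-negative,
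and they vanish only in the stated cases. Now use \eqref{A_sign}.
\end{proof}

\begin{PROPOSITION}
\label{PROP_inclusion}
On $\cN^g$ we have $-1\notin\Spec X$ and $\xi\in\Sigma_\delta$.
\end{PROPOSITION}

\begin{proof}
We show that the set of triples with these two properties is open and closed
in $\cS^g$.

\emph{It is open.} Lemma \ref{LEMMA_pairs} applies to nearby triples and gives
$\xi_n\geq\cos2\delta$. It remains to consider a triple at which
$\phi_{a+1}-\phi_a=\mu$ for some $a<n$ with $\phi_a>0$. Then $\delta>0$. For
nearby triples, $K_a$ acts on the image of $\sfp_a$ as $\sin2\phi_a>0$, so
Lemma \ref{LEMMA_pairs}(c) gives $z_a=\langle\sfp_av,\sfp_av\rangle\leq0$. In
\eqref{z} the factors with $b\neq a+1$ are positive. By \eqref{A_sign} the
remaining factor is non-negative, which means that $\phi_{a+1}\geq\phi_a+\mu$.

\emph{It is closed.} At a limit point we have
$\xi_n\geq\cos(2\max(\delta,0))>-1$. The entries of $\xi$ below $1$ satisfy
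\eqref{gaps}, and those above $1$ are distinct by Lemma \ref{LEMMA_resolvent}.
Suppose that $1$ occurs $j\geq1$ times. At most one $\xi_b$ equals $\cos2\mu$,
and if one does, then $\mu<\pi/2$. So the right-hand side of \eqref{resolvent}
has a pole at $s=0$, of order $2j-1$ if such a $\xi_b$ exists and of order $2j$
otherwise. The pole of the left-hand side has order at most two. Hence $j=1$;
say $\xi_a=1$.

If $a=n$, then \eqref{parabolic} is negative. By Lemma \ref{LEMMA_pairs}(c)
this forces $\delta>0$, which is the condition \eqref{gaps}. If $a<n$, then
$\delta>0$, and so $v^\dagger K_av\leq0$. The inequality $\phi_{a+1}<\mu$ would
make exactly one factor of the product in \eqref{parabolic} negative, which is
impossible. If $\phi_{a+1}=\mu$, then $v^\dagger K_av=0$, and hence $K_av=0$.
On $V_a$ the kernel of the non-zero nilpotent operator $K_a$ is an isotropic
line. So the left-hand side of \eqref{resolvent} would have no pole at $0$, a
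contradiction. Thus $\phi_{a+1}>\mu$.
\end{proof}

\begin{LEMMA}
\label{LEMMA_classes}
On $\cN^g$, each of $R_1$, $R_2$, $R_3$ and $U$ stays in one conjugacy class of
$G$, and only scalars commute with the triple.
\end{LEMMA}

\begin{proof}
If $\alpha_1=\pi$ or $\alpha_2=\pi$, then $\delta<0$, and all $\xi_a$ exceed
$1$. So $S_1$ and $S_2$ are non-zero on every $V_a$. This settles $R_1$ and
$R_2$.

Lemmas \ref{LEMMA_resolvent} and \ref{LEMMA_signs}, applied with $a=1$, show
that $v\neq0$. In \eqref{charpoly_d} we have $d\leq n$. Indeed, if
$\rho_0\neq\rho_1$, then $d=n$ by \eqref{charpoly}. If $\rho_0=\rho_1$, then
the kernel of $U-\rho_0$ meets its image in dimension $d-1$, so
$d-1\leq2n-d$. Thus $\ker(U-\rho_0)$ and $\ker(R_3-e^{\ri\alpha_3})$ both have
dimension at least $n$. They intersect trivially by \eqref{not_eigenvalues}.
Hence
\be
    \rank(U-\rho_0)=\rank(R_3-e^{\ri\alpha_3})=n.
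\label{ranks}
\ee
This settles $R_3$. The successive products of $U-\rho_0$, $U-\rho_1$ and
$U-\rho$ have ranks $n$, $1$ and $0$, and these ranks determine the Jordan form
of $U$. The $G$-orbits in the intersection of $G$ with a conjugacy class of
$GL(2n,\bC)$ are open in that intersection, so connectedness settles $U$.

Let $T$ commute with the triple. It commutes with $vv^\dagger$, so after
subtracting a scalar we may assume $Tv=0$. It preserves each $V_a$. If
$\xi_a\geq1$, the component of $v$ in $V_a$ is cyclic for $X|_{V_a}$ by Lemmas
\ref{LEMMA_resolvent} and \ref{LEMMA_signs}, so $T=0$ on $V_a$. On the other
planes $T$ multiplies the eigenvectors $e_k$ of $X$ by scalars $t_k$, and
$t_k=0$ whenever $z_k\neq0$. We prove $t_\ba=t_a=0$ by induction on $a$.

Suppose that $z_\ba=0$. Then $v^\dagger e_\ba=0$ and $\tau^2x_{a-1}x_\ba=1$. By
\eqref{Sylvester}, $R_3e_\ba$ is a combination of $e_\ba$ and $e_{a-1}$. If the
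coefficient of $e_{a-1}$ were zero, then $e_\ba$ would be an eigenvector of
$R_3$, and also of $U$ with eigenvalue $\rho_0$ or $\rho_1$. Then $x_\ba$ or
$x_{a-1}$ would equal $\rho_0e^{\pm\ri\alpha_3}$, contrary to
\eqref{not_eigenvalues}. So the coefficient is non-zero, and
$t_\ba=t_{a-1}=0$. Finally, if $z_a=0$, then $a<n$, and Lemma
\ref{LEMMA_pairs}(b) gives $t_a=t_\ba=0$.
\end{proof}

By this lemma, $\cN^g$ is a connected component of one of the manifolds $\cR$
of Theorem \ref{THM_moduli}. The action of $G$ on it is proper, because
$S_1+S_2$ defines an equivariant map to the positive definite Hermitian forms.
Hence \emph{$\cM^g$ is a connected real-analytic symplectic manifold}. We call
its symplectic form $\Omega$. The functions $\xi_a$ are real-analytic on
$\cM^g$, since they are everywhere distinct.

\begin{PROPOSITION}
\label{PROP_range}
Let $(R_1,R_2)$ be a pair as in Lemma \ref{LEMMA_pairs} with
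$\xi\in\Sigma_\delta^\circ$. Then \eqref{resolvent} has solutions $v$. For each
of them there is exactly one $R_3\in\cC(\alpha_3)$ obeying \eqref{constraint},
and the resulting triple lies in $\cN^g$. Moreover,
$\xi(\cM^g)=\Sigma_\delta$.
\end{PROPOSITION}

\begin{proof}
For $\delta\leq0$ this follows from Proposition \ref{PROP_chart}, so let
$\delta>0$. Fix the planes $V_a$, and choose the pair as a real-analytic
function of $\xi\in\Sigma_\delta^\circ$. Let $\cD$ be the set of all $(\xi,v)$
obeying \eqref{resolvent}, and let $v^{(a)}$ be the component of $v$ in $V_a$.
On $V_a$ we have $(1-yX^{-1})^{-1}=(1-yX)/(y^2-2\xi_ay+1)$. By partial
fractions, \eqref{resolvent} amounts to prescribing
\be
    \langle v^{(a)},v^{(a)}\rangle\quad\text{and}\quad
    \langle v^{(a)},K_av^{(a)}\rangle\qquad(1\leq a\leq n)
\label{two_numbers}
\ee
as analytic functions of $\xi$. These functions are real for $\xi_n>1$, hence
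everywhere on $\Sigma_\delta^\circ$. In suitable linear coordinates
$(\zeta,\zeta')$ on $V_a$, the prescribed quantities are
\[
    \zeta\overline{\zeta'}\ \text{ if }\xi_a>1;\qquad
    |\zeta'|^2,\ \Real(\zeta\overline{\zeta'})\ \text{ if }\xi_a=1;\qquad
    |\zeta|^2,\ |\zeta'|^2\ \text{ if }\xi_a<1.
\]
By Lemmas \ref{LEMMA_resolvent}, \ref{LEMMA_signs} and \ref{LEMMA_pairs}(c),
the value prescribed in the first case is non-zero, and the values prescribed
for the squared moduli are positive. So in each case the solution set is
non-empty and connected, and $v^{(a)}$ and $K_av^{(a)}$ are linearly
independent. The last fact shows that \eqref{two_numbers} is a submersion at
every solution, and that $v$ is cyclic for $X$. Consequently $\cD$ is a
connected real-analytic manifold.

The equations $R_3v=\rho X^{-1}v$ and \eqref{Sylvester} determine $R_3X^{-j}v$
recursively for $0\leq j<2n$. This proves uniqueness, and it defines $R_3$ as a
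real-analytic function on $\cD$. On the open subset $\xi_n>1$ we recover the
triples of Proposition \ref{PROP_chart}. By analytic continuation, the
relations $S_3=S_3^\dagger$, $S_3^2=\sin^2\alpha_3$, \eqref{constraint} and
\eqref{charpoly} hold on all of $\cD$. The rank of $S_3$ is constant on $\cD$.
This is clear for $\alpha_3<\pi$. For $\alpha_3=\pi$ it follows from the proof
of \eqref{ranks}, which then uses $S_3^2=0$ but not $S_3\succeq0$. Thus the
signature of $\langle u,S_3u\rangle$ is constant, and $S_3\succeq0$. All these
triples therefore lie in $\cN^g$.

Finally, let $\xi\in\Sigma_\delta$. Replacing each positive $\phi_a$, $a\leq n$,
by $\phi_a-(n+1-a)\varepsilon$ gives points of $\Sigma_\delta^\circ$ that tend
to $\xi$ as $\varepsilon\downarrow0$. Choose triples over them with
$(R_1,R_2)$ convergent and $v$ bounded. If $\xi_a\geq1$, the diagonal block of
$R_3$ on $V_a$ is bounded, because the corresponding block of \eqref{Sylvester}
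is a non-singular linear equation. On the other planes, \eqref{entries} gives
\[
    (R_3)_{k,k}=\frac{q-p\tau^{-1}x_k^{-1}-2\sin(\mu)z_k}{2D(\Lambda_k)}.
\]
When $D(\Lambda_k)=0$, the product in \eqref{z} equals $1$ and the numerator
vanishes. So this expression is analytic near $\xi$, and it is bounded too. As
$S_3\succeq0$, the whole matrix $R_3$ is bounded. Any limit point lies in the
closed set $\cN^g$ and has the required spectrum.
\end{proof}

\section{Duality and scattering theory}
\label{SECTION_Duality}

\subsection{Canonical coordinates}
For $0\leq m\leq n$, let $\cM^g_m$ be the open subset of $\cM^g$ on which
$\xi\in\Sigma_\delta^\circ$, the first $m$ entries of $\xi$ exceed $1$, and the
others are less than $1$. In particular $\cM^g_n=P$. The union of these
\emph{sectors} is dense, since its complement lies in the zero set of a
non-zero polynomial in $\xi$. On a sector consider the invariant functions
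\be
    \Gamma_k=-\ri x_k^{-1}\,v^\dagger\sfp_\bk R_2\sfp_kv.
\ee
The product $\Gamma_a\Gamma_\ba=-(R_2)_{a,\ba}(R_2)_{\ba,a}z_az_\ba$ is
non-zero and depends only on $\xi$. For $a\leq m$ we can use the normal forms
\eqref{R2} and \eqref{F} on $V_a$. They give
\be
    \Gamma_a=u_ae^{\theta_a},\qquad\Gamma_\ba=u_ae^{-\theta_a},
\ee
where $u_a=r_a|z_a|$ is given by \eqref{u} with $\lambda_b=\ri\phi_b$ for
$b>m$. For $a>m$ we have $\Gamma_\ba=\overline{\Gamma_a}$, and we put
$\chi_a=\arg\Gamma_a\in\bR/2\pi\bZ$.

Given $\xi$, the value of $\theta_a$ or $\chi_a$ is arbitrary, and it
determines the component of $v$ in $V_a$ up to a phase. By Proposition
\ref{PROP_range}, the functions $(\xi,\theta,\chi)$ thus identify $\cM^g_m$
real-analytically with
$\xi(\cM^g_m)\times\bR^m\times(\bR/2\pi\bZ)^{n-m}$.

\begin{PROPOSITION}
\label{PROP_Darboux}
The functions $\xi_a$ Poisson commute and have complete flows on $\cM^g$. On
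$\cM^g_m$ we have
\be
    \Omega=\sum_{a\leq m}\dd\lambda_a\wedge\dd\theta_a
        +\sum_{a>m}\dd\chi_a\wedge\dd\phi_a.
\label{Darboux}
\ee
In particular $\Omega|_P=\omega$. The map $\cT$ preserves the spectra of $X$
and $Y$, and it reverses the signs of all $\theta_a$ and $\chi_a$.
\end{PROPOSITION}

\begin{proof}
By Theorem \ref{THM_moduli}(a) and the chain rule, the flow of $\xi_a$
conjugates $R_1$ and $R_2$ by $e^{\ri tK_a}$. It fixes $X$, $U$ and $v$, and it
is complete. It multiplies $\Gamma_a$ by $\exp(-2t\sinh2\Lambda_a)$ and fixes
$\Gamma_b$ for $b\neq a$, $b\leq n$. So each $\xi_a$ has the same Hamiltonian
vector field for the two sides of \eqref{Darboux}. Their difference is a closed
form annihilated by all $\partial/\partial\theta_a$ and
$\partial/\partial\chi_a$. It is therefore the pull-back by $\xi$ of a two-form.

The map $\cT$ replaces $X$ by $X^\top$, $U$ by $(X^{-1}UX)^\top$, and $Y$ by
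$(R_2^{-1}YR_2)^\top$. It preserves $\cS^g$, with $v$ replaced by
$X^\top C\bar v$. By Proposition \ref{PROP_chart} it preserves $\cN^g$. Since
$vv^\dagger$ is replaced by $(X^{-1}vv^\dagger X)^\top$, we find
$\Gamma_k\circ\cT=\Gamma_\bk$, which proves the last assertion. So $\cT$
reverses the sign of both sides of \eqref{Darboux}. It also fixes their
difference, which must therefore vanish.
\end{proof}

\subsection{Spectral asymptotics}
Take a point of $\cM^g_m$, and let it flow for time $-t$ under
$\xi_1+\dots+\xi_n$. Its angles become
\be
    \theta_a+2t\sinh2\lambda_a\quad(a\leq m),\qquad
    \chi_a+2t\sin2\phi_a\quad(a>m).
\label{linear_flow}
\ee
Let $Y(t)$ be the corresponding Lax matrix. Define the phase shifts
\be
    \Delta_a=\ln u_a-\sum_{b<a}\ln\sigma(\lambda_a-\lambda_b)\quad(a\leq m),
    \qquad
    \Delta_a=\sum_{b\leq m}\arg\sigma(\lambda_b-\ri\phi_a)\quad(a>m).
\label{Delta}
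\ee
Let $Y_\pm(t)$ be the matrix defined in the same way for $n-m$ particles and
the same couplings, starting from the point with coordinates
$(\phi_a,\chi_a\mp\Delta_a)_{a>m}$.

\begin{LEMMA}
\label{LEMMA_asymptotics}
As $t\to\pm\infty$, the matrix $Y(t)$ has $m$ eigenvalues of the form
\be
    \exp\big(\pm(2t\sinh2\lambda_a+\theta_a)+\Delta_a+o(1)\big)
    \qquad(a\leq m),
\ee
and $m$ eigenvalues that tend to zero. The others differ by $o(1)$ from the
eigenvalues of $Y_\pm(t)$, which are bounded.
\end{LEMMA}

\begin{proof}
The case $t\to-\infty$ follows from the case $t\to\infty$ by applying $\cT$. In
an eigenbasis of $X$ we have $Y(t)=-R_2(t)R_3$, where
$R_2(t)=e^{-tB}R_2e^{tB}$ and $B=\diag(\sinh2\Lambda_k)$. The only unbounded
entries of $R_2(t)$ are $\ri r_a\exp(2t\sinh2\lambda_a)$, in the positions
$(\ba,a)$ with $a\leq m$. The entries in the transposed positions tend to zero.

Let $\pi_j=\tr\wedge^jY(t)$. For $j\leq m$, the Cauchy--Binet expansion of
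$\pi_j$ has a single dominant term. It contains the minor of $R_2(t)$ with rows
$\bar1,\dots,\bar j$ and columns $1,\dots,j$. For $a,b\leq m$ we have
$(R_3)_{a,\bar b}=\ri L_{a,b}$ with $L_{a,b}$ as in \eqref{L}, and Cauchy's
determinant formula gives
\[
    \det[L_{a,b}]_{a,b\leq j}
    =\prod_{a\leq j}F_a^2\prod_{b<a\leq j}\sigma(\lambda_a-\lambda_b)^{-1}.
\]
Hence $\pi_j=\eta_1\cdots\eta_j(1+o(1))$, where
$\eta_a=\exp(2t\sinh2\lambda_a+\theta_a+\Delta_a)$.

Next, $\det(y-Y(t))=\det(yR_2(t)^{-1}+R_3)$, and
$R_2(t)^{-1}=2\cos\alpha_2-R_2(t)$. Extracting the $m$ unbounded entries, we
get, coefficientwise in $y$,
\be
    \pi_m^{-1}\det(y-Y(t))=(-y)^m\det(y+R_2'(t)R_3')+o(1).
\label{reduced_det}
\ee
Here $R_2'(t)$ is the bounded restriction of $R_2(t)$ to
$V'=V_{m+1}\oplus\dots\oplus V_n$, and $R_3'$ is the Schur complement on $V'$
of the block $[(R_3)_{a,\bar b}]_{a,b\leq m}$. In particular $\pi_j=O(\pi_m)$
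for all $j$. Substitute $y=\eta_a\zeta$ in the characteristic polynomial and
divide by $\pi_a\eta_a^{2n-a}$. The result tends to
$\pm\zeta^{2n-a}(\zeta-1)$, so there is an eigenvalue $\eta_a(1+o(1))$ for each
$a\leq m$. The other eigenvalues are described by \eqref{reduced_det}.

It remains to identify $R_3'$. By continuity we may assume that all
$D(\Lambda_k)$ are non-zero. Then \eqref{entries} expresses $R_3$ as a Cauchy
type matrix plus a diagonal matrix. By Cauchy's formula, $R_3'$ satisfies the
same equation \eqref{entries} on $V'$, with $v$ replaced by the vector
\[
    v_k'=v_k\prod_{b\leq m}\frac{\tau(x_k-x_b)}{\tau x_k-\tau^{-1}x_b}.
\]
This replacement removes the factors with $b\leq m$ from \eqref{z}. The
constants $p$ and $q$ do not depend on $n$, so $R_3'$ is the matrix that
Proposition \ref{PROP_range} assigns to $v'$ for $n-m$ particles. The
replacement also divides $\Gamma_a$ by
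$\prod_{b\leq m}\sigma(\lambda_b-\ri\phi_a)$ for $a>m$. Hence
$-R_2'(t)R_3'$ is conjugate to $Y_+(t)$.
\end{proof}

\subsection{The duality map}
We can now prove the main results.

\begin{THEOREM}
\label{THM_duality}
For all couplings \eqref{admissible}, the map $\Psi$ of \eqref{Psi_T} induces a
real-analytic anti-symplectomorphism $\Psi^g\colon\cM^g\to\cM^\hg$ with inverse
$\Psi^\hg$. The functions $\hat\xi_a=\xi_a\circ\Psi^g$ are the eigenvalues of
$\half(Y+Y^{-1})$. They Poisson commute, their flows are complete, and their
joint range is exactly $\Sigma_{\hat\delta}$. The van Diejen Hamiltonians extend
analytically from $(P,\omega)$ to the completed phase spaces, where
\be
    H^g=\hat\xi_1+\dots+\hat\xi_n,\qquad
    H^\hg\circ\Psi^g=\xi_1+\dots+\xi_n.
\label{H_dual}
\ee
The pull-backs $\hat\lambda_a,\hat\theta_a,\hat\phi_a,\hat\chi_a$ of the
coordinates on the sectors of $\cM^\hg$ are action-angle variables for $H^g$,
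with
\be
    \Omega=\sum_{a\leq m}\dd\hat\theta_a\wedge\dd\hat\lambda_a
        +\sum_{a>m}\dd\hat\phi_a\wedge\dd\hat\chi_a
    \qquad\text{on }\Psi^\hg(\cM^\hg_m).
\ee
\end{THEOREM}

\begin{proof}
The map $\Psi$ replaces $(X,Y,U)$ by $(Y^\top,X^\top,U^\top)$. Transposition
preserves each $\cC(\alpha)$, and $(vv^\dagger)^\top=\hat v\hat v^\dagger$ with
$\hat v=C\bar v$. The relation $v^\dagger U=\rho v^\dagger$ gives
$U^\top\hat v=\rho\hat v$. So $\Psi$ is a homeomorphism from $\cS^g$ onto
$\cS^\hg$, and its inverse is given by the same formula.

By Lemma \ref{LEMMA_asymptotics} with $m=n$, there is a point of $P$ at which
$Y$ has $n$ eigenvalues with large positive real part and $n$ eigenvalues near
zero. Lemma \ref{LEMMA_pairs}, applied to the image triple, shows that
$\Spec Y\subset(0,\infty)\setminus\{1\}$ at this point. By Proposition
\ref{PROP_chart} the image lies in $\cN^\hg$. A homeomorphism maps components
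onto components, so $\Psi(\cN^g)=\cN^\hg$. The induced map is anti-symplectic
by Theorem \ref{THM_moduli}(b). The other statements follow from Proposition
\ref{PROP_trace}, and from Propositions \ref{PROP_range} and \ref{PROP_Darboux}
applied to $\hg$.
\end{proof}

\begin{THEOREM}
\label{THM_criterion}
Let the couplings satisfy \eqref{admissible}.
\begin{enumerate}
\item[(a)] The flow of $H^g$ on $P$ is complete if and only if
$\kappa_0\geq\kappa_1$. This is also the condition for $\cM^g=P$.
\item[(b)] If $\kappa_0\geq\max(\kappa_1,\kappa_2)$, then
$\Psi^g=(\hat\lambda,\hat\theta)$ is a real-analytic diffeomorphism of $P$ onto
itself with inverse $\Psi^\hg$, and
\be
    (\Psi^g)^*\omega=-\omega,\qquad
    H^g=\sum_{a=1}^n\cosh2\hat\lambda_a,\qquad
    H^\hg\circ\Psi^g=\sum_{a=1}^n\cosh2\lambda_a.
\ee
\item[(c)] If $\kappa_0<\max(\kappa_1,\kappa_2)$, then no symplectic or
anti-symplectic diffeomorphism of $P$ transforms $H^g$ into
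$\sum_a\cosh2\lambda_a$.
\end{enumerate}
\end{THEOREM}

\begin{proof}
By Propositions \ref{PROP_chart} and \ref{PROP_range}, $\cM^g=P$ holds exactly
when $\delta\leq0$. So Theorem \ref{THM_duality} gives (b), and also
completeness for $\delta\leq0$.

Let $\delta>0$, so that $c_0<0$. Replace $(\lambda_n,\theta_n)$ by the
canonical pair $\varrho=\lambda_n^2/2$, $\varpi=\theta_n/\lambda_n$. Near
$\lambda_n=0$ the functions $\lambda_n^2u_n$ and $u_1,\dots,u_{n-1}$ are even
and analytic in $\lambda_n$. The first of them takes the value
$c=|c_0|\prod_{b<n}\sigma(\lambda_b)>0$ at $\lambda_n=0$. The resulting pole in
\eqref{H} cancels against that of the potential. Hence $H^g$ extends
analytically across $\varrho=0$, and there $\dot\varrho=c\varpi$. So some
trajectories reach $\lambda_n=0$ in finite time. This proves (a).

The function $\sum_a\cosh2\lambda_a$ has a complete flow on $P$ and is
everywhere greater than $n$. If $\delta>0$, then $H^g$ lacks the first
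property. If $\delta\leq0<\hat\delta$, it lacks the second, because
$\cM^g=P$ and $\Sigma_{\hat\delta}$ contains points whose entries sum to less
than $n$. This proves (c).
\end{proof}

\subsection{Phase shifts and wave maps}
On $\Psi^\hg(\cM^\hg_m)$, let $\hat\Delta_a$ denote the functions \eqref{Delta}
formed with the dual couplings $\hg$ and the actions $\hat\lambda$, $\hat\phi$.

\begin{THEOREM}
\label{THM_scattering}
Consider the trajectory of $H^g$ that starts at the point of
$\Psi^\hg(\cM^\hg_m)$ with action-angle variables
$(\hat\lambda,\hat\theta,\hat\phi,\hat\chi)$. As $t\to\pm\infty$, exactly $m$
particles escape, and
\be
    \lambda_a(t)=\pm\Big(t\sinh2\hat\lambda_a+\half\hat\theta_a\Big)
    +\half\hat\Delta_a+o(1)\qquad(a\leq m).
\label{escape}
\ee
The remaining coordinates $\xi_{m+1}(t),\dots,\xi_n(t)$ are bounded. They
differ by $o(1)$ from those of the $(n-m)$-particle trajectory with the same
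couplings, with actions $\hat\phi_a$, and with initial angles
$\hat\chi_a\mp\hat\Delta_a$ $(a>m)$.

If $m=n$, then also $\theta_a(t)\to\pm2\hat\lambda_a$. The wave maps
\be
    W_\pm=\Big(\half(\hat\Delta\pm\hat\theta),\,\pm2\hat\lambda\Big)
\ee
are symplectomorphisms from $\Psi^\hg(P)$ onto
$\{(\zeta,\eta)\in\bR^{2n}\mid\pm\eta_1>\dots>\pm\eta_n>0\}$, equipped with
$\sum_a\dd\zeta_a\wedge\dd\eta_a$. The scattering map is
\be
    W_+\circ W_-^{-1}(\zeta,\eta)=\big(-\zeta+\hat\Delta(-\eta/2),\,-\eta\big),
\label{S_map}
\ee
where, with $\hat w$ denoting $w$ at the dual couplings,
\be
    \hat\Delta_a(\hat\lambda)=\ln|\hat w(\hat\lambda_a)|
    +\half\sum_{b\neq a}\Big(\ln\sigma(\hat\lambda_a+\hat\lambda_b)
    +\operatorname{sgn}(b-a)\ln\sigma(\hat\lambda_a-\hat\lambda_b)\Big).
\label{Delta_hat}
\ee
If $\kappa_0\geq\max(\kappa_1,\kappa_2)$, the domain of the wave maps is all of
$P$.
\end{THEOREM}

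\begin{proof}
By \eqref{H_dual}, the anti-symplectic map $\Psi^g$ carries the flow of $H^g$
to the flow \eqref{linear_flow} on $\cM^\hg$. It carries the spectrum of $X$ to
that of $Y$. So the first paragraph is Lemma \ref{LEMMA_asymptotics} for the
couplings $\hg$.

Let $m=n$. By \eqref{escape}, the trajectory lies in $P$ for large $|t|$, and
$\lambda_n$ and all $\lambda_a-\lambda_{a+1}$ grow linearly. Hence $u_a\to1$
and the potential in \eqref{H} tends to zero. Conservation of energy bounds the
rapidities. It follows that $\dot\theta_a=-\partial H^g/\partial\lambda_a$
decays exponentially, so $\theta_a(t)$ converges. Comparing
$\dot\lambda_a=u_a\sinh\theta_a$ with \eqref{escape} identifies the limit. By
\eqref{Delta_hat}, the form $\sum_a\hat\Delta_a\,\dd\hat\lambda_a$ is closed.
So the diffeomorphisms $W_\pm$ pull $\sum_a\dd\zeta_a\wedge\dd\eta_a$ back to
$\sum_a\dd\hat\theta_a\wedge\dd\hat\lambda_a=\Omega$. Eliminating
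$\hat\lambda$ and $\hat\theta$ gives \eqref{S_map}.
\end{proof}

\section{Discussion}
\label{SECTION_Discussion}
When all $\kappa_j$ are equal, Theorems \ref{THM_criterion}(b) and
\ref{THM_scattering} reduce to the results of \cite{Pusztai}, with the names
$\hat\lambda$ and $\hat\theta$ interchanged. That family has
$\delta=\hat\delta=0$, so it lies on the boundary of the region of global
self-duality. Arbitrarily small changes of the couplings can make its flow
incomplete or create bound states. Our theorems apply to every subfamily of
\eqref{admissible}, and so they also answer the question about three parameters
raised in \cite{Pusztai}.

The range $\Sigma_{\hat\delta}$ describes the bound states explicitly. They
exist if and only if $\kappa_2>\kappa_0$. In that case, by \eqref{gaps}, the
largest number of actions $\hat\xi_a$ below $1$ is
\[
    n_{\mathrm{b}}=\min\big(n,\lceil(\kappa_2-\kappa_0)/\mu\rceil\big),
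\]
and
\be
    \inf_{\cM^g}H^g=n-n_{\mathrm{b}}
    +\sum_{j=0}^{n_{\mathrm{b}}-1}\cos2(\kappa_2-\kappa_0-j\mu).
\ee
The infimum is attained exactly when $n_{\mathrm{b}}=n$. By Theorem
\ref{THM_scattering}, particles scattered off a bound cluster leave its actions
unchanged, and they shift its angles by a sum of two-body terms.

We have not treated the case $\kappa_0=0$. There $A(0)=0$, and the proof of
Proposition \ref{PROP_inclusion} does not apply. When $\kappa_2>\kappa_0$, our
asymptotic formulae cover the open dense union of the sectors, but not the
states with some $\hat\xi_a=1$ or with equality in \eqref{gaps}. Finally,
Theorem \ref{THM_duality} shows that $\cM^g$ is diffeomorphic to $\bR^{2n}$
whenever $\kappa_0\geq\min(\kappa_1,\kappa_2)$. We do not know whether this
holds for the remaining couplings.

\begin{thebibliography}{99}

\bibitem{Ruij_1988}
S.N.M.~Ruijsenaars,
Action-angle maps and scattering theory for some finite-dimensional integrable
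systems I. The pure soliton case,
\emph{Commun. Math. Phys.} \textbf{115} (1988) 127--165.

\bibitem{Ruij_1994}
S.N.M.~Ruijsenaars,
Action-angle maps and scattering theory for some finite-dimensional integrable
systems II. Solitons, antisolitons, and their bound states,
\emph{Publ. RIMS} \textbf{30} (1994) 865--1008.

\bibitem{vD_1994}
J.F.~van Diejen,
Deformations of Calogero--Moser systems and finite Toda chains,
\emph{Theor. Math. Phys.} \textbf{99} (1994) 549--554.

\bibitem{vD_1995}
J.F.~van Diejen,
Difference Calogero--Moser systems and finite Toda chains,
\emph{J. Math. Phys.} \textbf{36} (1995) 1299--1323.

\bibitem{Ruij_2008}
S.N.M.~Ruijsenaars,
The classical hyperbolic Askey--Wilson dynamics without bound states,
\emph{Theor. Math. Phys.} \textbf{154} (2008) 418--432.

\bibitem{PG}
B.G.~Pusztai and T.F.~G\"orbe,
Lax representation of the hyperbolic van Diejen dynamics with two coupling
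parameters,
\texttt{arXiv:1603.06710}.

\bibitem{Pusztai}
B.G.~Pusztai,
Self-duality and scattering map for the hyperbolic van Diejen systems with two
coupling parameters (with an appendix by S.~Ruijsenaars),
\texttt{arXiv:1701.08558}.

\bibitem{Chalykh}
O.~Chalykh,
Quantum Lax pairs via Dunkl and Cherednik operators,
\texttt{arXiv:1804.01766}.

\bibitem{CR}
O.~Chalykh and B.~Ryan,
DAHAs of type $C^\vee C_n$ and character varieties,
\texttt{arXiv:2410.23456}.

\bibitem{Sahi}
S.~Sahi,
Nonsymmetric Koornwinder polynomials and duality,
\emph{Ann. of Math.} \textbf{150} (1999) 267--282.

\bibitem{Wolpert}
S.~Wolpert,
On the Weil--Petersson geometry of the moduli space of curves,
\emph{Amer. J. Math.} \textbf{107} (1985) 969--997.

\bibitem{Goldman}
W.M.~Goldman,
Invariant functions on Lie groups and Hamiltonian flows of surface group
representations,
\emph{Invent. Math.} \textbf{85} (1986) 263--302.

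\bibitem{GHJW}
K.~Guruprasad, J.~Huebschmann, L.~Jeffrey and A.~Weinstein,
Group systems, groupoids, and moduli spaces of parabolic bundles,
\emph{Duke Math. J.} \textbf{89} (1997) 377--412.

\bibitem{AMM}
A.~Alekseev, A.~Malkin and E.~Meinrenken,
Lie group valued moment maps,
\emph{J. Differential Geom.} \textbf{48} (1998) 445--495.

\bibitem{Meinrenken}
E.~Meinrenken,
Introduction to moduli spaces and Dirac geometry,
\texttt{arXiv:2506.04150}.

\end{thebibliography}
\end{document}
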